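# A short proof of the Füredi–Gyárfás fan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Füredi and Gyárfás proved that a linear $k$-uniform hypergraph on $n$ vertices with no $k$-fan has at most $n^2/k^2$ edges, with equality exactly for transversal designs. We obtain both the bound and the equality case from one observation: the degrees along any edge sum to at most $n$. The same proof gives a sharp version for hypergraphs that are not uniform.

## 1. The theorem and previous work

A hypergraph is *linear* if any two edges share at most one vertex. The *$k$-fan* is the linear $k$-uniform hypergraph consisting of $k$ edges through a vertex $x$, the *centre*, and one *crossing edge* that meets each of them in a vertex other than $x$. A *transversal design* with $k$ groups is a hypergraph whose vertices are partitioned into $k$ groups of equal size, so that each edge has exactly one vertex in each group and any two vertices from different groups lie in exactly one edge.

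**Theorem 1** (Füredi and Gyárfás [3]). *Let $k\ge2$, and let $H=(V,E)$ be a linear $k$-uniform hypergraph on $n\ge1$ vertices with no $k$-fan. Then $|E|\le n^2/k^2$. Equality holds if and only if $k$ divides $n$ and $H$ is a transversal design with $k$ groups.*

The case $k=2$ is Mantel's theorem [6].

The only previous proof I know is the original one, described here as it appears in the arXiv version of [3]. It chooses a vertex of maximum degree $\Delta$ and derives two bounds,
$$|E|\le \Delta\bigl(n-(k-1)\Delta\bigr)\qquad\text{and}\qquad |E|\le n\Delta/k .$$
It uses the second when $\Delta\le n/k$, and the first, with the AM–GM inequality, when $\Delta>n/k$. In the case of equality it deduces that $H$ is regular and then takes three more steps:

- It reapplies the first bound at every vertex to show that each non-neighbourhood meets each edge at most once.
- It proves that the non-neighbourhoods of the vertices of one edge are disjoint.
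- It counts pairs to show that every pair from different groups is covered.

Later, Ergemlidze, Győri and Methuku [2] found the exact maximum for $k=3$ and $n\equiv1\pmod 3$. Hou, Chang and Cooper [4] proved a spectral analogue of Theorem 1, using Theorem 1 in their proof.

**What is new.** Section 2 proves Theorem 1 in full, with no extremal choice and no case distinction. The bound is a single chain of inequalities. Equality in that chain says that non-adjacency is an equivalence relation, and its classes are the groups of the design. This replaces all three steps listed above. The only tool is the inequality between the arithmetic and harmonic means.

Section 3, which is not needed for Theorem 1, shows that the same argument gives $\sum_{g\in E}|g|^2\le n^2$ when the edges have arbitrary sizes. To my knowledge this extension is also new.

**Sources of the ideas.** For graphs, inequality (1) below is the classical bound $d(u)+d(v)\le n$ used to prove Mantel's theorem. The fact that no edge lies inside a neighbourhood is also the starting point of [3], and [2] uses it to bound the degree sum of a particular triple. Weighting by reciprocal degrees is a standard device, used for another linear Turán problem in [7].

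## 2. Proof of Theorem 1

Call two vertices *adjacent*, or *neighbours*, if they are distinct and lie in a common edge. In particular, each vertex is a non-neighbour of itself. Let $d(v)$ be the number of edges containing $v$. By linearity, $v$ has exactly $(k-1)d(v)$ neighbours.

**The bound.** Let $g$ be an edge. No vertex $x$ is adjacent to all $k$ vertices of $g$. Otherwise $x\notin g$, the $k$ edges joining $x$ to the vertices of $g$ are distinct by linearity, and together with $g$ they form a fan. So each of the $n$ vertices has at most $k-1$ neighbours in $g$. Counting adjacent pairs $(v,x)\in g\times V$ and dividing by $k-1$ gives
$$\sum_{v\in g}d(v)\le n. \tag{1}$$

By the arithmetic–harmonic mean inequality, if $k$ positive numbers have sum at most $n$, then their reciprocals have sum at least $k^2/n$, with equality only if all the numbers equal $n/k$. Hence
$$n\ \ge\ \sum_{g\in E}\ \sum_{v\in g}\frac1{d(v)}\ \ge\ |E|\cdot\frac{k^2}{n}, \tag{2}$$
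where the first inequality holds because each non-isolated vertex contributes exactly $1$ to the double sum. Thus $|E|\le n^2/k^2$.

**Equality.** Suppose that $|E|=n^2/k^2$. Then (2) is tight, so no vertex is isolated and every degree is $n/k$. Hence (1) is tight for every edge, which means that *every vertex has exactly one non-neighbour in every edge*.

Two non-neighbours of a vertex therefore cannot be adjacent, so non-adjacency is an equivalence relation. Each class has $n-(k-1)n/k=n/k$ vertices, and each edge meets each class exactly once. Vertices in different classes are adjacent, so by linearity they lie in exactly one edge. Thus $H$ is a transversal design with $k$ groups.

Conversely, a transversal design with $k$ groups has one edge for each pair of vertices from its first two groups, so it has $(n/k)^2$ edges. It is linear. It also has no fan, because the centre of a fan is adjacent to every vertex of the crossing edge, whereas every edge meets the centre's own group. ∎

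## 3. Uniformity is not needed

**Theorem 2.** *Let $H=(V,E)$ be a linear hypergraph on $n\ge1$ vertices whose edges have size at least $2$. Suppose that no vertex is adjacent to all the vertices of an edge. Then*
$$\sum_{g\in E}|g|^2\le n^2,$$
*with equality if and only if $H$ is a transversal design with $k$ groups for some $k\ge2$.*

For a linear $k$-uniform hypergraph, the hypothesis says exactly that there is no $k$-fan. So Theorem 2 contains Theorem 1.

*Proof.* By linearity, a vertex $v$ has $a(v)=\sum_{g\ni v}(|g|-1)$ neighbours. Each vertex has at most $|g|-1$ neighbours in an edge $g$, so
$$\sum_{v\in g}\frac{a(v)}{|g|-1}\le n. \tag{3}$$
Taking reciprocals as in (2), we get
$$n\ \ge\ \sum_{g\in E}\ \sum_{v\in g}\frac{|g|-1}{a(v)}\ \ge\ \sum_{g\in E}\frac{|g|^2}{n}.$$

If equality holds, then (3) is tight for every edge, so every vertex has exactly one non-neighbour in every edge. As before, non-adjacency is an equivalence relation and each edge meets each class exactly once. All edges therefore have the same size $k$, the number of classes. Theorem 1 now shows that $H$ is a transversal design, and it also gives the converse. ∎

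**Remark.** The hypothesis of Theorem 2 says that the edges of $H$ are inclusion-maximal cliques of the adjacency graph. They need not be largest cliques. For $k\ge3$, adding $k-2$ private vertices to each edge of $K_t$ gives a linear $k$-uniform hypergraph with no fan whose adjacency graph contains $K_t$. So Theorem 1 is not a direct application of Turán's theorem to that graph.

Similarly, Bradač [1] and Malec and Tompkins [5] proved that every $n$-vertex graph satisfies $\sum_e c(e)/(c(e)-1)\le n^2/2$, where $c(e)$ is the order of a largest clique containing the edge $e$. This gives the inequality of Theorem 2 in the special case where each edge of $H$ is a largest clique through each of its pairs. Theorem 2 needs only maximality under inclusion.
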